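\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title{A short proof of the classification of blocks\\ with Suzuki $2$-groups as defect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}

\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\maketitle

\begin{abstract}
Eaton has determined, up to basic Morita equivalence, the blocks that have a Suzuki $2$-group $P$ as a defect group. We give a short proof of his theorem. The main point is that $[P,\alpha]$ is nonabelian and contains $Z(P)$ for every nontrivial automorphism $\alpha$ of odd order. This replaces the case analysis in the reduction to quasisimple groups.
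\end{abstract}

\section{Introduction}

Let $(K,\cO,k)$ be a $2$-modular system with $k$ algebraically closed. Given a finite $2$-group $P$, Donovan's conjecture asks whether the blocks with defect group $P$ fall into finitely many Morita equivalence classes. A proof of the conjecture has recently been announced in~\cite{oai}. The finer problem of listing the classes has been solved for few nonabelian groups $P$. See~\cite{ga26} for recent work and references.

A nonabelian $2$-group is a \emph{Suzuki $2$-group} if it has at least two involutions and the powers of a single automorphism permute its involutions transitively. For these groups the list was found by Eaton~\cite[Theorem 1.1]{ea24}, and our purpose is to give a simpler proof of his result. A Morita equivalence is called \emph{basic} when the bimodule inducing it has an endopermutation source.

\begin{theorem}[Eaton]
\label{main}
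Suppose that a block $B$ of $\cO G$, where $G$ is a finite group, has a Suzuki $2$-group $P$ as a defect group. Then there is a basic Morita equivalence between $B$ and a block $C$ of $\cO H$, where one of the following holds:
\begin{enumerate}[(i)]
\item $H=P\rtimes\hat E$, where $\hat E$ is a central extension of an odd order group $E\leq\Aut(P)$ by a group $Y\leq[\hat E,\hat E]$ which centralizes $P$;
\item ${}^2B_2(2^{2n+1})\leq H\leq\Aut({}^2B_2(2^{2n+1}))$ with $n\geq1$, and $C$ is the principal block;
\item $PSU_3(2^n)\leq H/Z(H)\leq\Aut(PSU_3(2^n))$ with $n\geq2$, the index of $PSU_3(2^n)$ in $H/Z(H)$ is odd, $Z(H)\leq[H,H]$, and $C$ has maximal defect.
\end{enumerate}
Moreover $B$ and $C$ have isomorphic defect groups, the same Frobenius category and the same K\"ulshammer-Puig class.
\end{theorem}

For a given $P$ only finitely many groups $H$ can occur, which gives Donovan's conjecture for $P$, as in~\cite{ea24}.

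Our starting points are the same as Eaton's: Higman's description of Suzuki $2$-groups~\cite{hi63}, the general reduction of An and Eaton to reduced blocks~\cite{ae23}, and An's classification of controlled $2$-blocks of quasisimple groups~\cite{an20}. The work lies in getting from a reduced block to a quasisimple group. In~\cite{ea24} this takes nine steps, with cases according to the type of $P$ and the size of its intersection with each component. That argument uses the structure of $\Aut(P)$, bounds on the $2$-ranks of the Schur multipliers and outer automorphism groups of all simple groups, and a separate treatment of the groups of order $64$, supported by a computer search.

We need none of these. The defect group $P$ normalizes every component $L$, and since the relevant block of $L$ is not nilpotent, some $g\in L$ of odd order normalizes $P$ without centralizing it. Thus $P\cap L$ contains $[P,g]$. A little linear algebra shows that $[P,g]$ is nonabelian and contains every involution of $P$. An's theorem then identifies $L$, and there is no room for a second component or for $O_2(G)$. The device of passing to $PL$ and using $[P,g]\leq P\cap L$ goes back to Eaton, K\"ulshammer and Sambale~\cite[Lemma 5]{eks12}, and is used by Gautam~\cite{ga26} for $2$-generator defect groups. The new ingredient is Proposition~\ref{key}, which makes it effective for Suzuki $2$-groups.

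The paper is arranged as follows. Section~\ref{Suzuki} contains the result on automorphisms. In Section~\ref{Controlled} we treat controlled blocks and state the results on normal subgroups and quasisimple groups that we quote. Theorem~\ref{main} is proved in Section~\ref{Proofs}.

\section{Suzuki $2$-groups}
\label{Suzuki}

Let $P$ be a Suzuki $2$-group and write $Z=Z(P)$. Higman~\cite{hi63} proved that
$$Z=\Omega_1(P)=\Phi(P)=[P,P]$$
is elementary abelian, of order $q=2^m\geq4$ say, and that $|P|$ is $q^2$ or $q^3$. If $|P|=q^2$, then $P$ may be identified with $\FF_q\times\FF_q$ under the product
$$(a,b)(c,d)=(a+c,\;b+d+a\theta(c)),$$
where $\theta\neq1$ is an automorphism of $\FF_q$ of odd order. We do not need his description of the groups of order $q^3$.

Regard $V=P/Z$ and $Z$ as $\FF_2$-spaces. Squaring and commutation induce a quadratic map $\sigma:V\to Z$ and its polarization $\beta:V\times V\to Z$, both compatible with the action of $\Aut(P)$. Since all involutions lie in $Z$, the map $\sigma$ vanishes only at $0$. Since $\Aut(P)$ is transitive on $Z\setminus\{0\}$,
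\begin{equation}
\label{fibres}
|\sigma^{-1}(z)|=(|V|-1)/(q-1)\qquad\text{for all }0\neq z\in Z.
\end{equation}

In the following proof, the description of the subspaces $\beta(a,V)$ when $|P|=q^2$, and the nondegeneracy of the forms $\lambda\beta$ when $|P|=q^3$, are known (see~\cite{lmm15} and~\cite{be77}) and are also used in~\cite{ea24}. We include the arguments. For coprime action see~\cite[Chapter 5]{gor}.

\begin{proposition}
\label{key}
Let $\alpha\neq1$ be an automorphism of $P$ of odd order, and let $[P,\alpha]\leq Q\leq P$. Then $Q$ contains $Z$, is nonabelian, and is not a central product of $Q_8$ with an abelian group.
\end{proposition}

\begin{proof}
Put $R=[P,\alpha]$, so that $R\lhd P$ and $R=[R,\alpha]$. Write $V=V_0\oplus V_1$ and $Z=Z_0\oplus Z_1$, where $V_0$, $Z_0$ are the fixed spaces of $\alpha$ and $V_1=[V,\alpha]$, $Z_1=[Z,\alpha]$. Then $V_1=RZ/Z$, and $V_1\neq0$ because $Z=\Phi(P)$. Also $\sigma(V_0)\subseteq Z_0$.

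\emph{Suppose that $|P|=q^3$.} Let $\lambda:Z\to\FF_2$ be any nonzero linear map. By (\ref{fibres}) the quadratic form $\lambda\sigma$ on the $2m$-dimensional space $V$ has
$$1+(q+1)(q/2-1)=2^{2m-1}-2^{m-1}$$
zeros, so it is nondegenerate of minus type. Hence $\lambda\sigma$ does not vanish on any subspace of dimension $m$, and $\lambda\beta$ does not vanish on any subspace of dimension greater than $m$.

We claim that $\lambda\beta(V_1,V_1)\neq0$. If $Z_0=Z$, then $\alpha$ preserves $\lambda\beta$, so $V_0$ is orthogonal to $V_1$ and $V_1$ is nondegenerate. If $Z_0\neq Z$, choose a nonzero linear map $\mu:Z\to\FF_2$ vanishing on $Z_0$. Then $\mu\sigma$ vanishes on $V_0$, so $\dim V_0<m$ and $\dim V_1>m$. The claim follows in both cases.

As $\lambda$ was arbitrary, $[R,R]=Z$. So $[Q,Q]=Z$ has order at least $4$, and all three assertions follow.

\emph{Suppose that $|P|=q^2$.} By (\ref{fibres}) $\sigma$ is a bijection. Hence elements of $P$ with the same square commute, and $P$ has no subgroup $Q_8$. Hence also $|V_0|=|Z_0|$, and so $|V_1|=|Z_1|$. It remains to show that $R$ is nonabelian and contains $Z$.

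Identify $V$ and $Z$ with $\FF_q$, so that
$$\sigma(a)=a\theta(a),\qquad\beta(a,au)=\sigma(a)(u+\theta(u)).$$
Let $F$ be the fixed field of $\theta$, and note that $q\geq|F|^3$. The set $T=\{u+\theta(u):u\in\FF_q\}$ is the kernel of the trace $\FF_q\to F$. For $a\neq0$ the map $\beta(a,-)$ has kernel $Fa$, and its image is the $F$-hyperplane $\sigma(a)T$. If $a\in V_1$, then this image lies in $[R,P]\leq R\cap Z$.

Fix $0\neq a\in V_1$. If $R$ were abelian, then $V_1\subseteq Fa$. We would also have $C_R(\alpha)=1$, whence $R\cap Z\leq Z_1$. This would give
$$q/|F|=|\sigma(a)T|\leq|Z_1|=|V_1|\leq|F|,$$
which is false. So $R$ is nonabelian, and there is $c\in V_1\setminus Fa$. Since $\sigma$ is injective and $\sigma(Fa)=F\sigma(a)$, we have $\sigma(c)\notin F\sigma(a)$. The trace form is nondegenerate, so the hyperplanes $\sigma(a)T$ and $\sigma(c)T$ are distinct. Their sum is therefore $Z$, and $Z\leq R$.
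\end{proof}

\section{Controlled blocks and normal subgroups}
\label{Controlled}

We refer to~\cite{lin2} for subpairs, Frobenius categories (fusion systems) and K\"ulshammer-Puig classes. Let $B$ be a block of $\cO G$ with maximal subpair $(D,e_D)$. The inertial quotient $N_G(D,e_D)/DC_G(D)$ has odd order. We say $B$ is \emph{controlled} if $g\in C_G(U)N_G(D,e_D)$ whenever $(U,e_U)$ and $(U,e_U)^g$ are both contained in $(D,e_D)$. A controlled block with trivial inertial quotient is nilpotent. So if $B$ is controlled and not nilpotent, then some element of odd order in $N_G(D)$ acts nontrivially on $D$.

The next lemma is a case of a criterion of Stancu~\cite[Theorem 4.8]{st06}, applied to Suzuki $2$-groups in~\cite[Theorem 4.4]{cg12}.

\begin{lemma}
\label{controlled}
A block whose defect group $D$ is a subgroup of a Suzuki $2$-group is controlled.
\end{lemma}

\begin{proof}
Put $W=\Omega_1(D)$, so that $[D,D]\leq W\leq Z(D)$, and let $\cF$ be the fusion system of the block. By Alperin's fusion theorem it is enough to show that $D$ is the only $\cF$-centric subgroup $U$ with $O_2(\Aut_\cF(U))=\Inn(U)$. Such a subgroup $U$ contains $Z(D)$, so $U\lhd D$ and $W=\Omega_1(U)$. The automorphisms of $U$ that are trivial on $W$ and on $U/W$ form a normal $2$-subgroup of $\Aut(U)$, and this contains $\Aut_D(U)$. Hence $\Aut_D(U)\leq\Inn(U)$ and $D=UC_D(U)=U$.
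\end{proof}

We use three standard facts. In the first two, $N\lhd G$ and $B$ covers a $G$-stable block $b$ of $\cO N$.
\begin{enumerate}[(N1)]
\item $D\cap N$ is a defect group of $b$ (see~\cite[Theorem 15.1]{alp86}).
\item If $G/N$ is a $2$-group, then $B$ and $b$ have the same block idempotent and $G=DN$. Further, $B$ is nilpotent if and only if $b$ is (see~\cite[Theorem 15.1]{alp86} and~\cite[Proposition 6.5]{kp90}).
\item A block of a central product is nilpotent if the blocks of the factors that it covers are nilpotent (see~\cite[Lemma 7]{eks12}).
\end{enumerate}

As in~\cite{ea24}, the classification of finite simple groups enters through An's classification of controlled $2$-blocks of quasisimple groups~\cite[Theorem 1.1]{an20}. We use it in the following form.

\begin{theorem}[An]
\label{An}
Let $L$ be a quasisimple group with a controlled $2$-block whose defect group $D$ is nonabelian. Then either
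\begin{enumerate}[(a)]
\item $D$ is a central product of $Q_8$ with an abelian group, or
\item $D\in\Syl_2(L)$, and $L/Z(L)$ is ${}^2B_2(2^{2n+1})$ with $n\geq1$ or $PSU_3(2^n)$ with $n\geq2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The wording of Theorem~\ref{An} is ours, and we know~\cite{an20} only through its use in~\cite{ea24} and~\cite{el20}, so we record how much is relied upon. The theorem is applied once, to a normal subgroup $D$ of a Suzuki $2$-group. For such $D$ it asserts less than the consequence of~\cite{an20} used in~\cite[Section 3]{ea24}, where (a) does not appear. We keep (a), and exclude it by Proposition~\ref{key}, because defect groups $Q_8\times A$ with $A$ abelian do occur in classical groups (see~\cite[Section 4]{el20}), while $Q_8\times C_2\times C_2$ is normal in a Sylow $2$-subgroup of $PSU_3(8)$.
\end{remark}

Finally we recall some properties of the simple groups $X$ in (b), for which see~\cite[Theorems 2.5.12 and 6.1.4]{gls} and~\cite{su62}. Let $U\in\Syl_2(X)$.
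\begin{itemize}
\item If $X={}^2B_2(2^{2n+1})$, then $\Out(X)\cong C_{2n+1}$, and the Schur multiplier is trivial except that it is $C_2\times C_2$ when $n=1$. We have $|U/\Phi(U)|=|[U,U]|=2^{2n+1}$. The normalizer of $U$ in $\Aut(X)$ is $U\rtimes\Gamma L_1(2^{2n+1})$, with the complement acting faithfully on $Z(U)$, so $C_{\Aut(X)}(U)=Z(U)$.
\item If $X=PSU_3(2^n)$, then the Schur multiplier has order $d=\gcd(3,2^n+1)$ and $\Out(X)\cong C_d\rtimes C_{2n}$. We have $|U|=2^{3n}$ and $|\Omega_1(U)|=2^n$.
\end{itemize}

\section{Reductions and proof of Theorem~\ref{main}}
\label{Proofs}

A pair $(G,B)$, with $B$ a block of $\cO G$, is called \emph{reduced} if the following hold for every $N\lhd G$:
\begin{enumerate}[(R1)]
\item $B$ covers just one block of $\cO N$;
\item if that block is nilpotent, then $N\leq O_2(G)Z(G)$ and $O_{2'}(N)\leq[G,G]$.
\end{enumerate}
The following holds for arbitrary defect groups. It comes from repeated use of the Fong-Reynolds and K\"ulshammer-Puig reductions.

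\begin{lemma}[{\cite[Proposition 6.1]{ae23}}]
\label{reduction}
Every block of a finite group is basic Morita equivalent to the block of a reduced pair, with isomorphic defect groups, the same Frobenius category and the same K\"ulshammer-Puig class.
\end{lemma}

We show that no further equivalence is needed.

\begin{proposition}
\label{structure}
Let $(G,B)$ be a reduced pair such that $B$ has a Suzuki $2$-group $P$ as a defect group. Then $(H,C)=(G,B)$ satisfies (i), (ii) or (iii) of Theorem~\ref{main}.
\end{proposition}

The proof has four steps. Write $Z=Z(P)$, $S=O_2(G)$ and $Y=O_{2'}(G)$. Then $S\leq P$, and $Y\leq Z(G)\cap[G,G]$ by (R2). So the generalized Fitting subgroup is $F^*(G)=E(G)(S\times Y)$, where the layer $E(G)$ is the central product of the components of $G$. Recall that $C_G(F^*(G))\leq F^*(G)$.

\begin{step}
\label{nocomponent}
If $G$ has no component, then (i) holds.
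\end{step}

\begin{proof}
Here $C_G(S)=Z(S)\times Y$. The blocks of this group correspond to the characters of $Y$, so are $G$-stable. Hence $G$ fixes the subpair $(S,e_S)$ contained in a maximal $B$-subpair $(P,e_P)$. By Lemma~\ref{controlled},
$$G=C_G(S)N_G(P,e_P)=N_G(P,e_P),$$
where the second equality holds because $C_G(S)\leq PY$. So $P=S$, and $G/(P\times Y)$ is the inertial quotient, which has odd order. By the Schur-Zassenhaus theorem $G=P\rtimes\hat E$ with $|\hat E|$ odd. Now $C_{\hat E}(P)=Y$, so $E=\hat E/Y$ embeds in $\Aut(P)$. Finally $Y\leq[G,G]\cap\hat E=[\hat E,\hat E]$.
\end{proof}

From now on suppose that $G$ has a component. Let $L$ be any component, and put $Q=P\cap L$. The block $B_E$ of $E(G)$ covered by $B$ is $G$-stable by (R1). As $E(G)$ induces inner automorphisms on $L$, the block $B_E$ covers a unique block $b$ of $L$. Two applications of (N1) show that $Q$ is a defect group of $b$.

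\begin{step}
\label{normalizes}
The block $b$ is not nilpotent, and $P$ normalizes $L$.
\end{step}

\begin{proof}
For $g\in G$, the block of $L^g$ covered by $B_E$ is $b^g$. So if $b$ were nilpotent, then by (N3) $B$ would cover a nilpotent block of the normal closure of $L$, contrary to (R2).

Suppose that $L^x\neq L$ for some $x\in P$, so that $L^x$ centralizes $L$. For $y\in Q$ we have $y\in y^xZ$, and both $y^x$ and $Z$ centralize $Q$. Hence $Q$ is abelian. If $y\in\Omega_1(Q)$, then $y\in Z$, so $y=y^x$ centralizes $L$. Thus an element of odd order in $N_L(Q)$ centralizes $\Omega_1(Q)$, and so centralizes $Q$ by~\cite[Theorem 5.2.4]{gor}. Since $b$ is controlled, this makes $b$ nilpotent, a contradiction.
\end{proof}

\begin{step}
\label{identify}
We have $Z\leq Q\in\Syl_2(L)$, the group $X=L/Z(L)$ is ${}^2B_2(2^{2n+1})$ or $PSU_3(2^n)$, and $|Z(L)|$ is odd.
\end{step}

\begin{proof}
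By its uniqueness $b$ is $P$-stable, so by (N2) its idempotent $e$ is the idempotent of a block $c$ of $PL$. Let $f$ be the idempotent of $B$. As $B$ covers only $B_E$, and $B_E$ covers only $b$, we have $fe=f$. The Brauer homomorphism satisfies $\Br_P(f)\neq0$, so $\Br_P(e)\neq0$ and $P$ lies in a defect group $D$ of $c$. By (N1) $D\cap L$ is a defect group of $b$. It contains $Q$, so equals $Q$, and $D=P(D\cap L)=P$.

Now $c$ is controlled by Lemma~\ref{controlled}, and is not nilpotent by Step~\ref{normalizes} and (N2). So some $g\in N_{PL}(P)$ of odd order acts nontrivially on $P$. Since $PL/L$ is a $2$-group, $g\in L$, and therefore
$$[P,g]\leq P\cap L=Q.$$
By Proposition~\ref{key}, $Q$ contains $Z$, is nonabelian, and is not as in Theorem~\ref{An}(a). As $b$ is controlled, Theorem~\ref{An}(b) holds for $L$ and $Q$.

Let $W=O_2(Z(L))$, which is trivial unless $X={}^2B_2(8)$. In that case $W\leq Q\cap Z(L)\cap[L,L]\leq[Q,Q]$ by transfer, so $Q$, like $Q/W$, is generated by three elements. Since $[Q,Q]\leq Z$ is central and elementary abelian, it follows that $|[Q,Q]|\leq8=|[Q,Q]/W|$. So again $W=1$.
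\end{proof}

\begin{step}
Either (ii) or (iii) holds.
\end{step}

\begin{proof}
Every involution of $P$ lies in $L$ and $|Z(L)|$ is odd, so $C_P(L)=1$. Hence $S=1$. Also $L$ is the only component, since by Step~\ref{normalizes} any other would meet $P$ nontrivially. Thus $L\lhd G$, $F^*(G)=LY$ and $C_G(L)=Z(L)Y=Y$. It follows that
$$Z(G)=Y\leq[G,G]\qquad\text{and}\qquad X\leq G/Y\leq\Aut(X).$$

\emph{Suppose that $X={}^2B_2(2^{2n+1})$.} Then $Z(L)=1$. As $G/LY$ is cyclic and $Y$ is central, $G/L$ is abelian. So $Y\leq[G,G]\leq L$, which forces $Y=1$. Now $[G:L]$ is odd, so $P=Q\in\Syl_2(G)$ and $C_G(P)=Z(P)$. By Brauer's first main theorem $G$ has just one block with defect group $P$. Hence $B$ is the principal block and (ii) holds.

\emph{Suppose that $X=PSU_3(2^n)$.} Since $Z=\Omega_1(Q)$, we have $|Q|=|Z|^3\geq|P|$, and so $P=Q\leq L$. The group $G/LY\leq\Out(X)$ has a normal $2$-complement. If its order were even, then $G$ would have a normal subgroup $N$ of index $2$ containing $L$, and (R1) and (N2) would give $G=PN=N$. So $[G:LY]$ is odd, $P\in\Syl_2(G)$, and (iii) holds.
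\end{proof}

This completes the proof of Proposition~\ref{structure}.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $(H,C)$ be a reduced pair obtained from $B$ by Lemma~\ref{reduction}. The equivalence is basic and preserves the defect group, the Frobenius category and the K\"ulshammer-Puig class. By Proposition~\ref{structure}, $(H,C)$ is on the list.
\end{proof}

\begin{thebibliography}{99}

\bibitem{alp86} J. L. Alperin, \emph{Local representation theory}, Cambridge University Press, 1986.

\bibitem{an20} J. An, classification of the controlled $2$-blocks of finite quasisimple groups (2020); reference [2] of~\cite{el20}.

\bibitem{ae23} J. An and C. W. Eaton, \emph{Morita equivalence classes of blocks with extraspecial defect groups $p_+^{1+2}$}, arXiv:2310.02150.

\bibitem{be77} B. Beisiegel, \emph{Semi-extraspezielle $p$-Gruppen}, Math. Z. 156 (1977), 247--254.

\bibitem{cg12} D. A. Craven and A. Glesser, \emph{Fusion systems on small $p$-groups}, Trans. Amer. Math. Soc. 364 (2012), 5945--5967.

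\bibitem{ea24} C. W. Eaton, \emph{Blocks whose defect groups are Suzuki $2$-groups}, arXiv:2401.04028.

\bibitem{eks12} C. W. Eaton, B. K\"ulshammer and B. Sambale, \emph{$2$-Blocks with minimal nonabelian defect groups II}, J. Group Theory 15 (2012), 311--321.

\bibitem{el20} C. W. Eaton and M. Livesey, \emph{Donovan's conjecture and extensions by the centralizer of a defect group}, arXiv:2006.11173.

\bibitem{ga26} P. Gautam, \emph{$2$-blocks with defect group of rank $2$}, arXiv:2611.15332.

\bibitem{gor} D. Gorenstein, \emph{Finite groups}, second edition, Chelsea, 1980.

\bibitem{gls} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, American Mathematical Society, 1998.

\bibitem{hi63} G. Higman, \emph{Suzuki $2$-groups}, Illinois J. Math. 7 (1963), 79--96.

\bibitem{kp90} B. K\"ulshammer and L. Puig, \emph{Extensions of nilpotent blocks}, Invent. Math. 102 (1990), 17--71.

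\bibitem{lmm15} T. Le, K. Magaard and J. Moori, \emph{On the character degrees of Suzuki $p$-groups of type A and C}, Comm. Algebra 43 (2015), 4148--4158.

\bibitem{lin2} M. Linckelmann, \emph{The block theory of finite group algebras, Volume 2}, Cambridge University Press, 2018.

\bibitem{oai} OpenAI, \emph{Donovan's conjecture over algebraically closed fields} and \emph{Integral Donovan finiteness over Witt vectors}, preprints, September 2026, github.com/openai/math.

\bibitem{st06} R. Stancu, \emph{Control of fusion in fusion systems}, J. Algebra Appl. 5 (2006), 817--837.

\bibitem{su62} M. Suzuki, \emph{On a class of doubly transitive groups}, Ann. of Math. 75 (1962), 105--145.

\end{thebibliography}

\end{document}
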